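\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Minimax Rate-Distortion by Rounding Down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahmood and Wagner proved that $d$-semifaithful codes can approach the rate-distortion function uniformly over all memoryless sources on a finite alphabet and all uniformly bounded distortion measures, even if only the encoder learns the distortion measure. We give a short proof. An optimal joint distribution is rounded down, the missing mass is placed on letters of zero distortion, and the log-sum inequality bounds the mutual information of the resulting joint type. Classical type covering then supplies the code. The argument also strengthens the theorem. The redundancy relative to the empirical rate-distortion function falls from $O(n^{-5/8}\ln n)$ to $O(n^{-1}\ln n)$, and the minimax redundancy falls from $O(n^{-1/2}\ln^{3/2}n)$ to $O(n^{-1/2})$, with constants that depend only on the alphabet sizes. A direct proof of the matching converse is included.
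\end{abstract}

\section{Introduction}

Let $X^n$ be drawn i.i.d.\ from an unknown distribution $p$ on an alphabet of size $J$, and suppose that it must be reproduced over an alphabet of size $K$. A variable-length code is \emph{$d$-semifaithful} if every source sequence is reproduced within distortion $d$ under a single-letter distortion measure $\rho$. Its \emph{redundancy} is its expected rate minus the rate-distortion function $R(p,d,\rho)$. In the \emph{universal distortion} setting of \cite{mw-ud}, the measure $\rho$ is handed to the encoder along with $X^n$, and the decoder never sees it.

For a fixed, sufficiently regular source, a redundancy of $O(\ln n/n)$ is achievable whether $p$ is known \cite{zyw} or unknown \cite{ys}. Fan \cite{fan} recently determined the coefficient for known sources. Bounds of the same order in the universal distortion setting appear in \cite[Thm.~3]{mw-ud} and, relative to the empirical rate-distortion function, in Merhav's saddle-point analysis \cite{merhav}. These results do not assert uniformity over all sources.

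Uniform convergence is the subject of Mahmood and Wagner's paper \cite{mw}. Fix $d>0$ and a bound $\rho_{\max}$ on the distortion measures, and let $T$ be the type of $X^n$. Their Theorems 1--4 provide codes (random or deterministic, with or without the prefix condition) for which
\begin{equation}
\sup_{p,\rho}\big[\E[\mathrm{rate}]-\E_p[R(T,d,\rho)]\big]
\le \frac{2\rho_{\max}}{d}\,\frac{\ln n}{n^{5/8}}+O(n^{-5/8}).
\label{eq:mw}
\end{equation}
They deduce that the redundancy vanishes uniformly in $(p,\rho)$, at an unspecified speed, and that it is $O(\ln^{3/2}n/\sqrt n)$ uniformly in $p$ for each fixed $\rho$. They also give an example that forces redundancy $\Omega(1/\sqrt n)$. We reprove all of these statements, with the improvements shown in Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
Result type & Rate compared with & Supremum over & Bound in \cite{mw} & Bound here\\
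\hline
achievability & $\E_p[R(T,d,\rho)]$ & $p,\rho$ & $O(n^{-5/8}\ln n)$, Thms.~1--4 & $O(n^{-1}\ln n)$, Cor.~\ref{cor:emp}\\
achievability & $R(p,d,\rho)$ & $p,\rho$ & $o(1)$, Cors.~1--2 & $O(n^{-1/2})$, Cor.~\ref{cor:minimax}\\
achievability & $R(p,d,\rho)$ & $p$ & $O(n^{-1/2}\ln^{3/2}n)$, Cors.~3--4 & $O(n^{-1/2})$, Cor.~\ref{cor:minimax}\\
converse & $R(p,d,\rho)$ & $p$ & $\Omega(n^{-1/2})$, Cor.~5 & $\Omega(n^{-1/2})$, Thm.~\ref{thm:converse}\\
\hline
\end{tabular}
\medskip
\caption{Comparison of results. The upper bounds in the last column are also uniform in $d\ge0$ and need no bound $\rho_{\max}$.}
\label{tab}
\end{table}

The proof of \eqref{eq:mw} in \cite{mw} estimates the probability of an enlarged distortion ball using the Lagrange conditions, exponential tilting and the Berry--Esseen theorem. It obtains codewords by rejection sampling from a normalized maximum-likelihood codebook, derandomizes with a VC bound on the number of inequivalent distortion measures, and removes the excess distortion in a second coding stage. Passing from $T$ to $p$ then takes a concentration bound and a continuity theorem for $R$, the quantitative one being due to Palaiyanur and Sahai \cite{ps}, \cite[Lemma~7.2]{pcs}.

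We replace these steps by one rounding lemma and the textbook covering argument. Two observations make this possible. First, the codebooks can be indexed by \emph{joint types}. The joint type of a pair of sequences determines their distortion under every $\rho$, so distortion measures play no part in the design. Second, a joint type that meets the distortion constraint can be written down explicitly. We decrease the entries of an optimal joint distribution for $p$ until they are multiples of $1/n$ and fit under the observed type $t$, and then fill each row at a letter of zero distortion. Since $p$ is arbitrary, the one estimate serves twice: $p=t$ gives \eqref{eq:mw}, and the true source distribution gives the minimax bound.

The closest earlier technique is Berger's type covering lemma \cite{berger}, \cite[Ch.~9]{ck}, as refined by Yu and Speed \cite{ys}. Versions under various hypotheses are stated in \cite[Prop.~1]{ik}, \cite[Lemma~8]{niw} and \cite[Lemma~10]{ztm}. For a given $\rho$, these cover a type class at rate $R(t,d,\rho)+O(\ln n/n)$. Thus neither this order of overhead nor the idea of approximating a test channel by a type is new, and our Lemma~\ref{lem:cover} is classical. Zero-distortion letters are used to repair reconstructions in \cite{mw-ud,mw}, and they also underlie the continuity bound of \cite{ps,pcs}. Our contribution is Lemma~\ref{lem:round}, which does the work of both a refined covering estimate and a continuity theorem in a single calculation. In the converse, the example is that of \cite{mw}; we analyze it by a standard change of measure on a distortion ball (cf.\ \cite{kont,kv}).

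Section~\ref{sec:prelim} fixes notation and lists the textbook facts that we use. Section~\ref{sec:main} states the results. Section~\ref{sec:lemmas} contains the two lemmas, and Sections~\ref{sec:ach} and~\ref{sec:conv} prove the theorems.

\section{Preliminaries}\label{sec:prelim}

The source and reconstruction alphabets are $A$ and $B$, with $|A|=J$ and $|B|=K$, and $\mathcal P(A)$ is the set of distributions on $A$. Information is measured in nats, $\log$ has base $2$, and $x^+=\max(x,0)$. For a distribution $s$ on $A\times B$ with marginals $t$ and $q$, the mutual information is $I(s)=H(t)+H(q)-H(s)$. Every distribution $Q'$ on $B$ satisfies
\begin{equation}
I(s)\le I(s)+D(q\|Q')=\sum_{j,k}s_{jk}\ln\frac{s_{jk}}{t_jQ'_k}.
\label{eq:var}
\end{equation}
The log-sum inequality \cite[Thm.~2.7.1]{ct} states that, for nonnegative numbers,
\begin{equation}
(a_1+a_2)\ln\frac{a_1+a_2}{b_1+b_2}\le a_1\ln\frac{a_1}{b_1}+a_2\ln\frac{a_2}{b_2}.
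\label{eq:logsum}
\end{equation}
Throughout, a term $a\ln(\cdot)$ with $a=0$ is taken to be zero.

An \emph{$n$-type} is a distribution whose entries are multiples of $1/n$. The type of a sequence is its empirical distribution, and the joint type of $(x^n,y^n)$ is that of the pairs $(x_i,y_i)$. Let $\mathcal T(t)$ and $\mathcal T(s)$ be the sets of sequences of type $t$ and of pairs of joint type $s$. Put $N=(n+1)^{JK}$. There are at most $N$ joint $n$-types, and \cite[Lemmas~2.2 and~2.3]{ck}
\begin{equation}
|\mathcal T(t)|\le e^{nH(t)},\qquad |\mathcal T(s)|\ge e^{nH(s)}/N .
\label{eq:types}
\end{equation}

A distortion measure is a function $\rho:A\times B\to[0,\infty)$. As in \cite{mw}, we assume that each $j\in A$ has a letter $z(j)\in B$, depending on $\rho$, with
\begin{equation}
\rho(j,z(j))=0.
\label{eq:zero}
\end{equation}
For $d\ge0$, the rate-distortion function is
\[
R(p,d,\rho)=\min\Big\{I(p\times W):\ \sum_{j,k}p_jW_{jk}\,\rho(j,k)\le d\Big\},
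\]
where $W$ ranges over channels from $A$ to $B$. The feasible set is compact, and it is nonempty by \eqref{eq:zero}, so the minimum is attained.

A code consists of a quantizer $\phi_n$, a one-to-one map $f_n$ from a codebook in $B^n$ to binary strings, and a decoder $g_n$ that inverts $f_n$. Only the quantizer receives $\rho$ and $d$. It must output a codeword $y^n=\phi_n(x^n,\rho,d)$ with
\begin{equation}
\frac1n\sum_{i=1}^n\rho(x_i,y_i)\le d.
\label{eq:faithful}
\end{equation}
In a \emph{prefix} code, no string in the range of $f_n$ is a prefix of another. With $l(\cdot)$ denoting length, the rate spent on $x^n$ is
\[
L_n(x^n,\rho,d)=\frac{\ln2}{n}\,l\big(f_n(\phi_n(x^n,\rho,d))\big).
\]

\section{Main Results}\label{sec:main}

For $t,p\in\mathcal P(A)$ and $n\ge1$, define
\[
\Delta(t,p)=\sum_{j\in A}(t_j-p_j)^+\ln\frac{e}{t_j},
\qquad
\eta_n=\frac{3JK\ln(en)+\ln(4Jn)}{n}.
\]

\begin{theorem}\label{thm:main}
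For every $n\ge1$ there is a deterministic prefix code that satisfies \eqref{eq:faithful} for all $x^n$, $\rho$ and $d\ge0$, and whose rate obeys
\begin{equation}
L_n(x^n,\rho,d)\le R(p,d,\rho)+\Delta(t,p)+\eta_n\qquad\text{for every }p\in\mathcal P(A),
\label{eq:main}
\end{equation}
where $t$ is the type of $x^n$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:ach}. The achievability results of \cite{mw} follow from two choices of $p$.

\begin{corollary}[Redundancy relative to the type]\label{cor:emp}
For all $p$, $\rho$ and $d\ge0$, the code of Theorem~\ref{thm:main} satisfies
\[
\E_p[L_n(X^n,\rho,d)]-\E_p[R(T,d,\rho)]\le\eta_n .
\]
\end{corollary}
\begin{IEEEproof}
Since $\Delta(t,t)=0$, \eqref{eq:main} gives $L_n(x^n,\rho,d)\le R(t,d,\rho)+\eta_n$ for each $x^n$. Take expectations.
\end{IEEEproof}

As $\eta_n=o(n^{-5/8})$, this bound lies below the right side of \eqref{eq:mw} for all large $n$. A deterministic prefix code remains admissible when randomization is allowed or the prefix condition is dropped. Hence Corollary~\ref{cor:emp} implies each of Theorems 1--4 of \cite{mw}.

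\begin{corollary}[Minimax redundancy]\label{cor:minimax}
The code of Theorem~\ref{thm:main} satisfies
\[
0\le\sup_{p,\rho,d}\big[\E_p[L_n(X^n,\rho,d)]-R(p,d,\rho)\big]\le\frac{J}{\sqrt{en}}+\eta_n .
\]
\end{corollary}
\begin{IEEEproof}
The lower bound holds for any code, because $R(p,d,\rho)=0$ when $p$ is a point mass. For the upper bound, apply \eqref{eq:main} with the true source distribution. The variable $T_j-p_j$ has mean zero and variance at most $p_j/n$, so
\[
\E_p(T_j-p_j)^+=\tfrac12\E_p|T_j-p_j|\le\tfrac12\sqrt{p_j/n}.
\]
If $p_j=0$, then $T_j=0$ almost surely. Otherwise $\ln(e/T_j)\le\ln(e/p_j)$ whenever $T_j>p_j$. Therefore
\begin{equation}
\E_p[\Delta(T,p)]\le\frac1{2\sqrt n}\sum_{j}\sqrt{p_j}\,\ln\frac e{p_j}\le\frac J{\sqrt{en}},
\label{eq:mean}
\end{equation}
since $\sqrt x\ln(e/x)$ has maximum value $2/\sqrt e$, attained at $x=1/e$.
\end{IEEEproof}

Corollary~\ref{cor:minimax} implies Corollaries 1--4 of \cite{mw}. The next theorem, which is their converse, shows that its order is exact.

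\begin{theorem}\label{thm:converse}
Let $A=B=\{0,1\}$, let $\rho$ be $\rho_{\max}$ times the Hamming distortion, and suppose that $a=d/\rho_{\max}\in(0,1/2)$. Let $p^{(n)}$ be the Bernoulli$(a_n)$ distribution, where $a\le a_n\le a+1/n$. Every sequence of codes meeting \eqref{eq:faithful} for this $\rho$ and $d$, prefix or not, satisfies
\[
\liminf_{n\to\infty}\sqrt n\,\big[\E_{p^{(n)}}[L_n(X^n,\rho,d)]-R(p^{(n)},d,\rho)\big]\ge\frac c2\ln\frac{1-a}{a}>0,
\]
where $c$ is the probability that a normal variable with mean $0$ and variance $a(1-a)$ exceeds $1$.
\end{theorem}

Theorem~\ref{thm:converse} is proved in Section~\ref{sec:conv}. The codes may be designed for $p^{(n)}$, so the choice $a_n=a$ gives \cite[Cor.~5]{mw}. The choice $a_n=a+1/n$ gives the lower bound over regular sources in \cite[App.~D]{mw}, which uses these same sources.

\section{Rounding and Covering Lemmas}\label{sec:lemmas}

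\begin{lemma}[Rounding]\label{lem:round}
Let $t$ be an $n$-type on $A$, and let $p\in\mathcal P(A)$, $\rho$ and $d\ge0$ be arbitrary. There is a joint $n$-type $s$ with first marginal $t$ such that
\[
\sum_{j,k}s_{jk}\,\rho(j,k)\le d
\qquad\text{and}\qquad
I(s)\le R(p,d,\rho)+\Delta(t,p)+JK\,\frac{\ln(en)}n .
\]
\end{lemma}

\begin{IEEEproof}
Let $W$ attain $R(p,d,\rho)$. Write $W_j$ for its rows and $Q=\sum_jp_jW_j$ for its output distribution, so that $R(p,d,\rho)=\sum_jp_jD(W_j\|Q)$. Put $u_j=\min(t_j,p_j)$ and round down:
\[
m_{jk}=\frac{\lfloor n\,u_jW_{jk}\rfloor}{n},\qquad
\epsilon_{jk}=u_jW_{jk}-m_{jk}\in[0,1/n).
\]
Row $j$ of $m$ falls short of $t_j$ by
\begin{equation}
r_j=t_j-\sum_km_{jk}=(t_j-p_j)^++\sum_k\epsilon_{jk},
\label{eq:deficit}
\end{equation}
a nonnegative multiple of $1/n$. Let $v_{jk}=r_j$ if $k=z(j)$ and $v_{jk}=0$ otherwise. Then $s=m+v$ is a joint $n$-type with first marginal $t$. Its distortion is at most $d$, because $m_{jk}\le p_jW_{jk}$ and $v$ contributes nothing by \eqref{eq:zero}.

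To bound $I(s)$, let $V_k=\sum_jv_{jk}$ and $\sigma=\sum_kV_k=\sum_jr_j$. Apply \eqref{eq:var} with $Q'=(Q+V)/(1+\sigma)$, and then \eqref{eq:logsum} to each term:
\begin{align}
I(s)&\le\ln(1+\sigma)+\sum_{j,k}(m_{jk}+v_{jk})\ln\frac{m_{jk}+v_{jk}}{t_jQ_k+t_jV_k}\notag\\
&\le\sigma+\sum_{j,k}m_{jk}\ln\frac{m_{jk}}{t_jQ_k}+\sum_{j,k}v_{jk}\ln\frac{v_{jk}}{t_jV_k}\notag\\
&\le\sum_{j,k}m_{jk}\ln\frac{W_{jk}}{Q_k}+\sum_jr_j\ln\frac e{t_j}\label{eq:step}\\
&=\sum_ju_jD(W_j\|Q)+\Delta(t,p)+\sum_{j,k}\epsilon_{jk}\ln\frac{e\,Q_k}{t_jW_{jk}}.\label{eq:last}
\end{align}
Inequality \eqref{eq:step} uses $m_{jk}\le t_jW_{jk}$ and $v_{jk}\le V_k$. Equality \eqref{eq:last} follows on substituting $m_{jk}=u_jW_{jk}-\epsilon_{jk}$ and \eqref{eq:deficit}. Every term with a nonzero coefficient is finite, since $u_jW_{jk}>0$ implies $t_j,Q_k>0$, and $v_{jk}>0$ implies $t_j,V_k>0$.

The first sum in \eqref{eq:last} is at most $R(p,d,\rho)$, because $u_j\le p_j$ and divergences are nonnegative. In the last sum, $Q_k\le1$ and $t_jW_{jk}\ge\epsilon_{jk}$, so each term is at most $\epsilon_{jk}\ln(e/\epsilon_{jk})$. This is at most $\ln(en)/n$, as $x\ln(e/x)$ is increasing on $[0,1]$.
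\end{IEEEproof}

\begin{remark}
With the floor omitted, the same calculation gives $R(t,d,\rho)\le R(p,d,\rho)+\Delta(t,p)$ for all $t,p\in\mathcal P(A)$. This modulus of continuity involves neither $\rho$ nor $d$. The bound \eqref{eq:mean} also holds for $\E_p[\Delta(p,T)]$, since $\E_p(p_j-T_j)^+=\E_p(T_j-p_j)^+$. Hence $|\E_p[R(T,d,\rho)]-R(p,d,\rho)|\le J/\sqrt{en}$, which sharpens \cite[Lemmas~5 and~6]{mw}. We do not need this below.
\end{remark}

\begin{lemma}[Covering]\label{lem:cover}
Let $s$ be a joint $n$-type with first marginal $t$, and let $b(s)=\lceil\log(nJNe^{nI(s)})\rceil$. There is a list of $2^{b(s)}$ words in $B^n$ such that every $x^n\in\mathcal T(t)$ has joint type $s$ with some word on the list.
\end{lemma}

\begin{IEEEproof}
Draw all letters of all the words independently from the second marginal $q$ of $s$. By permutation symmetry, each $x^n\in\mathcal T(t)$ has joint type $s$ with exactly $|\mathcal T(s)|/|\mathcal T(t)|$ sequences $y^n$. Each of these has type $q$, and thus probability $e^{-nH(q)}$. By \eqref{eq:types}, a single word has joint type $s$ with $x^n$ with probability at least $e^{-nI(s)}/N$. The expected number of $x^n\in\mathcal T(t)$ for which every word fails is therefore at most
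\[
J^n\exp\big(-2^{b(s)}e^{-nI(s)}/N\big)\le J^ne^{-nJ}<1 .
\]
For some list, this number is zero.
\end{IEEEproof}

\begin{remark}
Proposition 1 of \cite{mw} shows that a word drawn from the optimal output distribution can meet the distortion constraint with a probability that is arbitrarily small as $\rho$ varies, even for fixed $n$. This is why the constraint is relaxed there. The obstacle does not arise here, because words are drawn from the marginal of the rounded distribution $s$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:ach}

For each joint $n$-type $s$, fix a list as in Lemma~\ref{lem:cover}. The codebook is the union of these lists. Describe an entry of a list by $\lceil\log N\rceil$ bits that name $s$, followed by $b(s)$ bits that give its position. The first part has fixed length and determines the length of the second, so the descriptions are prefix-free. Let $f_n(y^n)$ be a shortest description of $y^n$, and let $g_n$ be the inverse map. Let $\phi_n(x^n,\rho,d)$ minimize $l(f_n(y^n))$ among the codewords $y^n$ that satisfy \eqref{eq:faithful}, with ties broken in a fixed order. Nothing in this construction depends on $p$.

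Now fix $x^n$ of type $t$, and any $\rho$, $d$ and $p$. Take $s$ from Lemma~\ref{lem:round}. The list for $s$ contains a word having joint type $s$ with $x^n$. Its distortion is $\sum_{j,k}s_{jk}\rho(j,k)\le d$, so $\phi_n$ is well defined, and
\begin{align*}
L_n(x^n,\rho,d)&\le\frac{\ln2}{n}\big(\lceil\log N\rceil+b(s)\big)
\le I(s)+\frac{2\ln N+\ln(4Jn)}{n}\\
&\le R(p,d,\rho)+\Delta(t,p)+\eta_n .
\end{align*}
The last step uses Lemma~\ref{lem:round} and $\ln N\le JK\ln(en)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:converse}}\label{sec:conv}

Take $n$ large enough that $a_n<1/2$, and put $\theta_n=(1-a_n)/a_n>1$. Write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$, so that the law of $X^n$ is $P(x)=(1-a_n)^n\theta_n^{-|x|}$. Let
\[
E=\{x:|x|\ge na+\sqrt n\}.
\]
The probability of $E$ is nondecreasing in $a_n$, and for $a_n=a$ it tends to $c$ by the central limit theorem. Hence $P(E)\ge c-o(1)$.

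If $x\in E$ is reproduced as $y$, then $|x\oplus y|\le na\le|x|-\sqrt n$, and so
\[
P(x)\le\theta_n^{-\sqrt n}\,P(x\oplus y).
\]
For fixed $y$, the map $x\mapsto x\oplus y$ is a bijection. Summing over $x$ shows that the sequences in $E$ assigned to any one codeword have total probability at most $\theta_n^{-\sqrt n}$.

Let $\ell=\frac12\sqrt n\log\theta_n$. Fewer than $2^{\ell+1}=2\theta_n^{\sqrt n/2}$ binary strings have length at most $\ell$. The string that encodes $X^n$ is therefore longer than $\ell$ with probability at least $P(E)-2\theta_n^{-\sqrt n/2}$. Since $\theta_n\to(1-a)/a>1$,
\[
\E_{p^{(n)}}[L_n(X^n,\rho,d)]\ge\frac{\ell\ln2}{n}\big(c-o(1)\big)=\frac{c-o(1)}{2\sqrt n}\,\ln\frac{1-a}{a}.
\]
Finally, $R(p^{(n)},d,\rho)=H_b(a_n)-H_b(a)$, where $H_b$ is the binary entropy function \cite[Thm.~10.3.1]{ct}. This is $O(1/n)$, which proves the theorem. The error terms do not depend on the code, so the bound extends to random codes by conditioning on the common randomness. \hfill$\blacksquare$

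\end{document}
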